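\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand{\toD}{\overset{\mathcal D}{\rightarrow}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}

\begin{document}

\title[Weighted CUSUM statistics in RCA models]{A short proof of the limit theorems for weighted CUSUM statistics in random coefficient autoregressive models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 62M10; Secondary 60F17}
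\keywords{Changepoint problem, random coefficient autoregression, weighted approximation, Knight's theorem, Darling--Erd\H{o}s theorem.}

\begin{abstract}
Horv\'ath and Trapani found the null limits of the weighted, Darling--Erd\H{o}s and R\'enyi statistics for a change in the autoregressive parameter of a Random Coefficient AutoRegressive (RCA) sequence. Their proof builds separate strong approximations for stationary and nonstationary sequences. We give one short argument for both cases. The weighted least squares score is a martingale. We cut it into blocks which shrink geometrically towards both ends of the sample, and Knight's theorem attaches an independent Wiener process to each block. The model enters mainly through a law of large numbers with a polynomial rate, which we prove directly. No density is required of the errors. The argument extends to heteroskedastic errors under a growth condition, and an example shows that some such condition is needed.
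\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We consider observations from the RCA(1) recursion
\begin{equation}\label{model}
y_i=(\beta_i+\epsilon_{i,1})y_{i-1}+\epsilon_{i,2},\qquad 1\le i\le N,
\end{equation}
and the behaviour of changepoint tests under the null hypothesis
\begin{equation}\label{null}
H_0:\ \beta_1=\beta_2=\dots=\beta_N=\beta_0 .
\end{equation}

For stationary sequences, unweighted CUSUM tests go back to \citet{lee} and \citet{aue04}. \citet{HT21}, henceforth HT, introduced weighted tests which are sensitive to early and late changes; the journal version is \citet{HT23}, and our references to HT are to the arXiv version. Their main result, Theorems 3.1 and 3.2, gives the limits of three families of statistics, and shows that these are the same, up to scale, for stationary, boundary and explosive sequences. Subsequent work treats likelihood ratio tests \citep{HTV} and sequential monitoring \citep{HTmon}.

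The difficulty is that the partial sums must be approximated by a Gaussian process from \emph{both} ends of the sample, with an error which is small compared with the square root of the distance to the nearer end. In the stationary case, HT show that the summands form a decomposable Bernoulli shift and apply the strong approximations of \citet{aue14} and \citet{BLW}. They obtain the independence of the forward and backward Wiener processes from the blocking used inside the proofs of those results. In the nonstationary case they reduce the problem to independent summands, using Lemma A.4 of \citet{HT16} and a maximal inequality of \citet{MSS}, and then apply the Koml\'os--Major--Tusn\'ady approximation. The second case is proved for errors $\epsilon_{i,2}$ with a bounded density, a condition which is retained in \citet{HTmon}.

\bigskip
\textit{Contribution of this paper}
\bigskip

We prove Theorems 3.1 and 3.2 of HT in full, as a single theorem, without any of the results just listed.

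First, we use the same coupling in all cases (Lemma \ref{lem-couple}). Pieces of a continuous martingale over disjoint time intervals are orthogonal. By Knight's theorem they are therefore time changes of \emph{independent} Wiener processes. With dyadic intervals accumulating at both ends of the sample, the coupling errors add up geometrically from either end. No mixing, stationarity or time reversal is involved. Second, the coupling asks only that the conditional variances obey a law of large numbers with some polynomial rate. We obtain it from a contraction under stationarity, and otherwise from a concentration inequality and one application of optional stopping (Lemmas \ref{lem-escape} and \ref{lem-lln}). This removes the density assumption. Third, the same proof handles heteroskedastic errors. There we need a condition which is absent from HT, and we show that their statement can fail without it.

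The ingredients are classical. Approximating a martingale by embedding it in a Wiener process is due to \citet{strassen}, and our continuous interpolation is the one used by \citet{bass}. \citet{janz} apply Knight's theorem to interpolated discrete martingales for a different purpose. The closest result to Lemma \ref{lem-couple} that we know is the forward and backward invariance principle of \citet{ling}, which assumes near-epoch dependence. Lemma \ref{lem-escape} plays the role of the anti-concentration bound of \citet{HT16}, and the contraction argument is that of \citet{AHS}. The final passage from a weighted approximation to the three limit laws follows \citet{CH97}, \citet{HMR} and HT; we write it out for completeness.

Section \ref{tests} defines the statistics. The main theorem is in Section \ref{homosk}, its heteroskedastic version is in Section \ref{heterosk}, and Section \ref{conclusions} contains closing remarks. Lemmas and proofs are in Appendices \ref{lemmas} and \ref{proofs}.

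NOTATION. The symbol $\toD$ denotes convergence in distribution, $W$ is a standard Wiener process, $B$ is a Brownian bridge, and $\ln^+x=\ln\max(1,x)$. The constant $C$ may change from one occurrence to the next, and never depends on $N$. We write $X_N(t)=O_P(d_N(t))$, uniformly in $t$, if $\sup_t|X_N(t)|/d_N(t)$ is bounded in probability.

\section{The test statistics}\label{tests}

The weighted least squares estimators computed before and after time $k$ are
\[
\hb_{k,1}=\frac{\sum_{i=2}^{k}y_iy_{i-1}/(1+y_{i-1}^2)}{\sum_{i=2}^{k}y_{i-1}^2/(1+y_{i-1}^2)},\qquad
\hb_{k,2}=\frac{\sum_{i=k+1}^{N}y_iy_{i-1}/(1+y_{i-1}^2)}{\sum_{i=k+1}^{N}y_{i-1}^2/(1+y_{i-1}^2)}.
\]
A denominator can vanish if the errors have atoms, and the estimator is then set to $0$. The CUSUM process is
\[
Q_N(t)=N^{1/2}t(1-t)\bigl(\hb_{\lfloor(N+1)t\rfloor,1}-\hb_{\lfloor(N+1)t\rfloor,2}\bigr),\qquad \frac{2}{N+1}\le t<1-\frac{2}{N+1},
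\]
with $Q_N(t)=0$ elsewhere. It is divided either by a light weight $w$, or by $(t(1-t))^\kappa$ with $\kappa\ge1/2$. When $\kappa>1/2$, the ends of the sample are trimmed.

\begin{assumption}\label{as-w}
(i) The function $w$ is positive and bounded away from $0$ on compact subsets of $(0,1)$; (ii) it is nondecreasing near $0$ and nonincreasing near $1$; (iii) for some $c>0$,
\[
I(w,c)=\int_0^1\frac{1}{t(1-t)}\exp\left(-\frac{cw^2(t)}{t(1-t)}\right)dt<\infty .
\]
\end{assumption}

\begin{assumption}\label{as-r}
For $j=1,2$: (i) $r_j(N)\to\infty$ and $r_j(N)/N\to0$; (ii) $r_N/r_j(N)\to\gamma_j$, where $r_N=\min(r_1(N),r_2(N))$.
\end{assumption}

To describe the limits, put
\[
a(x)=(2\ln x)^{1/2},\qquad b(x)=2\ln x+\tfrac12\ln\ln x-\tfrac12\ln\pi,
\]
and
\[
\mathfrak A(\kappa)=\max\bigl(\gamma_1^{\kappa-1/2}\mathfrak a_1(\kappa),\,\gamma_2^{\kappa-1/2}\mathfrak a_2(\kappa)\bigr),
\]
where $\mathfrak a_1(\kappa)$ and $\mathfrak a_2(\kappa)$ are independent and distributed as $\sup_{z\ge1}|W(z)|/z^\kappa$.

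\section{Limit theorems under homoskedasticity}\label{homosk}

\begin{assumption}\label{as-e}
(i) The sequences $\{\epsilon_{i,1}\}$ and $\{\epsilon_{i,2}\}$, $-\infty<i<\infty$, are independent of each other; (ii) for $j=1,2$, the $\epsilon_{i,j}$ are i.i.d.\ with mean $0$, variance $\sigma_j^2>0$ and finite fourth moment; (iii) $y_0$ is independent of the errors with $i\ge1$.
\end{assumption}

Let $\rho_i=\beta_0+\epsilon_{i,1}$ and $\mu=E\ln|\rho_0|\in[-\infty,\infty)$. The stationary, boundary and explosive cases are $\mu<0$, $\mu=0$ and $\mu>0$. When $\mu<0$, the stationary solution of the recursion is
\begin{equation}\label{ybar}
\bar y_i=\sum_{j=0}^\infty\rho_i\rho_{i-1}\cdots\rho_{i-j+1}\,\epsilon_{i-j,2}.
\end{equation}
Define
\[
g_1(y)=\frac{y^2}{1+y^2},\qquad g_2(y)=\frac{\sigma_1^2y^4+\sigma_2^2y^2}{(1+y^2)^2},
\]
and
\begin{equation}\label{av}
(a_0,v_0)=\begin{cases}(Eg_1(\bar y_0),\,Eg_2(\bar y_0)),&\text{if }\mu<0,\\ (1,\,\sigma_1^2),&\text{if }\mu\ge0,\end{cases}
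\qquad \eta^2=\frac{v_0}{a_0^2}.
\end{equation}
Since $\sigma_2>0$, the process $\bar y$ is not identically zero, so $a_0$ and $v_0$ are positive.

\begin{theorem}\label{main}
Let $H_0$ and Assumption \ref{as-e} hold, with any value of $\mu$.

(i) Under Assumption \ref{as-w},
\[
\frac1\eta\sup_{0<t<1}\frac{|Q_N(t)|}{w(t)}\ \toD\ \sup_{0<t<1}\frac{|B(t)|}{w(t)}.
\]

(ii) For every real $x$,
\[
P\left\{\frac{a(\ln N)}{\eta}\max_{1<k<N}\left(\frac{k(N-k)}{N}\right)^{1/2}|\hb_{k,1}-\hb_{k,2}|\le x+b(\ln N)\right\}\to\exp(-2e^{-x}).
\]

(iii) Under Assumption \ref{as-r}, for every $\kappa>1/2$,
\[
\left(\frac{r_N}{N}\right)^{\kappa-1/2}\frac1\eta\sup_{r_1(N)/N\le t\le1-r_2(N)/N}\frac{|Q_N(t)|}{(t(1-t))^\kappa}\ \toD\ \mathfrak A(\kappa).
\]
\end{theorem}

For $\mu<0$ this is Theorem 3.1 of HT. For $\mu\ge0$ it is their Theorem 3.2, without the bounded density. Their Corollary 3.1 follows in a few lines. Let $\widehat\eta_N^2=\widehat a_{N,1}/\widehat a_{N,2}^2$, where
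\[
\widehat a_{N,1}=\frac1{N-1}\sum_{i=2}^N\frac{(y_i-\hb_{N,1}y_{i-1})^2y_{i-1}^2}{(1+y_{i-1}^2)^2},\qquad
\widehat a_{N,2}=\frac1{N-1}\sum_{i=2}^Ng_1(y_{i-1}).
\]

\begin{corollary}\label{cor}
In all three parts of Theorem \ref{main}, $\widehat\eta_N$ may be used in place of $\eta$.
\end{corollary}

\section{Limit theorems with heteroskedastic errors}\label{heterosk}

This section is not needed for Theorem \ref{main}. Fix $0=\tau_0<\tau_1<\dots<\tau_{M+1}=1$, and let $m_\ell=\lfloor N\tau_\ell\rfloor$.

\begin{assumption}\label{as-h}
(i) The variables $y_0$, $\epsilon_{i,1}$, $\epsilon_{i,2}$, $1\le i\le N$, are independent; (ii) on each segment $m_{\ell-1}<i\le m_\ell$, the errors have fixed laws which satisfy Assumption \ref{as-e}(ii).
\end{assumption}

Write $\mu_\ell$, $a_\ell$ and $v_\ell$ for the constants $\mu$, $a_0$ and $v_0$ of segment $\ell$. A stationary segment must forget its starting point in time $o(N)$, which is the purpose of the next condition.

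\begin{assumption}\label{as-g}
There is $\varepsilon>0$ such that $E\ln^+|y_{m_{\ell-1}}|=O(N^{1-\varepsilon})$ for every fixed $y_0$ and every $\ell$ with $\mu_\ell<0$.
\end{assumption}

This holds with $\varepsilon=1/2$ if each segment preceding a stationary one is either stationary, or on the boundary with $E\ln^2|\rho_i|<\infty$. Indeed, by \eqref{solve} below, the increase of $\ln(1+|y_i|)$ over such a segment is at most $\ln(1+\sum|\epsilon_{i,2}|)$ plus the maximum of a random walk with steps $\ln|\rho_i|$. That maximum has mean $O(N^{1/2})$ by Doob's inequality, after truncating the steps from below on stationary segments.

Let $\ell(z)=\ell$ for $\tau_{\ell-1}<z\le\tau_\ell$, and define
\begin{gather*}
\fc_1(t)=\int_0^ta_{\ell(z)}\,dz,\qquad \fc_2(t)=\fc_1(1)-\fc_1(t),\\
\Delta(t)=\int_0^tv_{\ell(z)}^{1/2}\,dW(z),\qquad \Gamma(t)=\int_0^t\frac{d\Delta(z)}{a_{\ell(z)}},\\
\Theta(t)=\fc_2(t)\Delta(t)-\fc_1(t)(\Delta(1)-\Delta(t)),\qquad \Theta^*(t)=\frac{t(1-t)}{\fc_1(t)\fc_2(t)}\Theta(t).
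\end{gather*}
Let $\fg(t)$ and $\eta_0(t)$ be the variances of $\Theta(t)$ and $\Gamma(t)-t\Gamma(1)$. The modified process of HT is
\[
\overline Q_N(t)=\frac{\widehat\fc_{N,1}(t)\,\widehat\fc_{N,2}(t)}{t(1-t)}Q_N(t),
\]
where $N\widehat\fc_{N,j}(t)$ is the denominator of $\hb_{\lfloor(N+1)t\rfloor,j}$.

\begin{theorem}\label{het}
Let $H_0$ and Assumptions \ref{as-h} and \ref{as-g} hold, and let $Y_N$ be either $\overline Q_N/\fg^{1/2}$ or $Q_N/\eta_0^{1/2}$.

(i) Under Assumption \ref{as-w}, with suprema over $(0,1)$,
\[
\sup\frac{|\overline Q_N|}{w}\ \toD\ \sup\frac{|\Theta|}{w}\qquad\text{and}\qquad\sup\frac{|Q_N|}{w}\ \toD\ \sup\frac{|\Theta^*|}{w}.
\]

(ii) For every real $x$,
\[
P\Bigl\{a(\ln N)\sup_{0<t<1}|Y_N(t)|\le x+b(\ln N)\Bigr\}\to\exp(-2e^{-x}).
\]

(iii) Under Assumption \ref{as-r}, for every $\kappa>1/2$,
\[
\left(\frac{r_N}{N}\right)^{\kappa-1/2}\sup_{r_1(N)/N\le t\le1-r_2(N)/N}(t(1-t))^{1/2-\kappa}|Y_N(t)|\ \toD\ \mathfrak A(\kappa).
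\]
\end{theorem}

The conclusions differ from those of Theorems 4.1 and 4.2 of HT in one place. Their limit process for $Q_N$ is $\Gamma(t)-t\Gamma(1)$. It equals $\Theta^*(t)$ when all the $a_\ell$ agree, but in general the covariances differ, because the estimators weight segment $\ell$ in proportion to $a_\ell$. Also, HT do not impose Assumption \ref{as-g}. Example \ref{ex} shows that it cannot simply be omitted.

\section{Discussion and conclusions}\label{conclusions}

The three limit laws have the same form in all regimes because the score is always a martingale whose variance grows linearly. Stationarity affects only the slope. Our proof gives up the sharp rates of Koml\'os--Major--Tusn\'ady type constructions: the exponent $\zeta$ in \eqref{bridge} is small, but any $\zeta>0$ suffices. Lemma \ref{lem-couple} does not refer to the RCA model, so it can be applied to other scalar martingale scores. We have not revisited the power of the tests, or the estimation of critical values under heteroskedasticity.

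\appendix

\section{Technical lemmas}\label{lemmas}

We use the Doob and Burkholder--Davis--Gundy inequalities, and the continuity of martingales in a Brownian filtration \citep{RY}. We also use the fact that an a.s.\ finite supremum of a separable centred Gaussian process has all moments \citep{fernique}. The only other results we quote are the following.

\smallskip
(F1) \textit{Kolmogorov--Rogozin inequality} \citep{rogozin}. Let $\cQ(X;h)=\sup_xP\{x\le X\le x+h\}$. There is an absolute constant $C$ such that, for independent $X_1,\dots,X_n$ and $h>0$,
\[
\cQ(X_1+\dots+X_n;h)\le C\Bigl(\sum_{j=1}^n(1-\cQ(X_j;h))\Bigr)^{-1/2}.
\]

(F2) \textit{Knight's theorem} (\citealp{knight}; \citealp[Theorems V.1.9--V.1.10]{RY}). Let $X_1,\dots,X_d$ be continuous local martingales starting at $0$, with $\langle X_i,X_j\rangle=0$ for $i\ne j$. On an enlarged probability space there are independent Wiener processes $W^{(1)},\dots,W^{(d)}$ such that $X_j(x)=W^{(j)}(\langle X_j\rangle_x)$ for all $x$ and $j$.

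\smallskip
(F3) \textit{Darling--Erd\H{o}s theorem} (\citealp{DE}; \citealp[Appendix A]{CH97}). As $L\to\infty$,
\[
P\Bigl\{a(\ln L)\sup_{1\le z\le L}z^{-1/2}|W(z)|\le x+b(\ln L)\Bigr\}\to\exp(-e^{-x}).
\]

(F4) \textit{Light weights} \citep{CCHM}. Under Assumption \ref{as-w}, $\sup_{0<t<1}|B(t)|/w(t)<\infty$ a.s., and $(t(1-t))^{1/2}/w(t)\to0$ as $t\to0$ and as $t\to1$.

\medskip
In the first two lemmas, $H_0$ and Assumption \ref{as-e} hold, $y_0$ is a constant, and $C$ does not depend on $y_0$.

\begin{lemma}\label{lem-escape}
If $\mu\ge0$, then $E(1+y_n^2)^{-1}\le Cn^{-1/8}$ for all $n\ge1$.
\end{lemma}

\begin{proof}
With $\Pi_0=1$ and $\Pi_j=\rho_n\rho_{n-1}\cdots\rho_{n-j+1}$,
\begin{equation}\label{solve}
y_n=\Pi_ny_0+\sum_{j=0}^{n-1}\Pi_j\epsilon_{n-j,2}.
\end{equation}
Let $J\ge1$ be the number of indices $0\le j<n$ with $|\Pi_j|\ge1$. Since $\sigma_2>0$, we can fix $h>0$ with $\cQ(\epsilon_{0,2};h)<1$. Given the $\rho_i$, the terms in \eqref{solve} are independent, and $J$ of them have concentration at most $\cQ(\epsilon_{0,2};h)$. By (F1), $y_n$ falls in any interval of length $h$ with conditional probability at most $CJ^{-1/2}$. Covering the line by such intervals gives
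\[
E(1+y_n^2)^{-1}\le C\,EJ^{-1/2}.
\]

If $|\rho_0|\le1$ a.s., then $\mu\ge0$ forces $|\rho_0|=1$, so $J=n$ and we are done. Otherwise $c=E(\ln^+|\rho_0|)^2/2>0$. Put $\lambda=n^{-1/2}$ and $\varphi=E|\rho_0|^\lambda$. The inequality $e^x\ge1+x+\max(x,0)^2/2$ gives $\varphi\ge1+c/n$, and hence $\varphi^n\ge1+c$.

Let $m=\lfloor n^{1/4}\rfloor$. Let $\nu$ be the $m$th index $1\le j<n$ with $|\Pi_j|\ge1$, and $\nu=n$ if there is none. Thus $\{\nu=n\}=\{J\le m\}$. The sequence $\max(1,|\Pi_j|)$ can increase only at an index with $|\Pi_j|\ge1$, and then at most by the factor $R=\max(1,|\rho_1|,\dots,|\rho_n|)$. Hence $|\Pi_\nu|\le R^m$. Optional stopping of the martingale $|\Pi_j|^\lambda\varphi^{-j}$, $0\le j\le n$, together with $R\ge1$, yields
\[
1=E\bigl[|\Pi_\nu|^\lambda\varphi^{-\nu}\bigr]\le ER^{\lambda m}-\frac{c}{1+c}P\{J\le m\}.
\]
As $\lambda m\le n^{-1/4}\le1$, Jensen's inequality gives
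\[
ER^{\lambda m}\le(1+nE|\rho_0|)^{n^{-1/4}}=1+O(n^{-1/4}\ln n).
\]
Therefore $EJ^{-1/2}\le(m+1)^{-1/2}+P\{J\le m\}=O(n^{-1/8})$.
\end{proof}

\begin{lemma}\label{lem-lln}
(i) Let $(g,\bar g)$ be $(g_1,a_0)$ or $(g_2,v_0)$. For all $m\ge0$ and $n\ge1$,
\[
E\Bigl|\sum_{i=m+1}^{m+n}(g(y_i)-\bar g)\Bigr|\le Cn^{7/8}+C\,\mathbf 1\{\mu<0\}\,\frac{n}{m+n}\ln^+|y_0|.
\]
(ii) The variables $\mathbf 1\{y_n\ne0\}/y_n$, $n\ge1$, are bounded in probability.
\end{lemma}

\begin{proof}
If $\mu\ge0$, then $|g(y)-\bar g|\le C/(1+y^2)$, and both parts follow from Lemma \ref{lem-escape}.

Let $\mu<0$. Since $(|\rho_0|^p-1)/p$ decreases to $\ln|\rho_0|$ as $p\downarrow0$, there is $0<p\le1$ with $\theta=E|\rho_0|^p<1$. Thus the series \eqref{ybar} converges and $E|\bar y_0|^p<\infty$. From $y_i-\bar y_i=\rho_1\cdots\rho_i(y_0-\bar y_0)$ we get
\begin{equation}\label{contract}
E\min(1,|y_i-\bar y_i|^p)\le Ce_i(y_0),\qquad e_i(y)=\min\bigl(1,\theta^i(1+|y|^p)\bigr).
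\end{equation}

(i) As $g$ is bounded and Lipschitz, $E|g(y_i)-g(\bar y_i)|\le Ce_i(y_0)$. In particular, $|Eg(y_i)-\bar g|\le Ce_i(y_0)$ for every starting point, so
\[
|\mathrm{cov}(g(\bar y_0),g(\bar y_i))|\le CEe_i(\bar y_0)\le C\theta^i.
\]
The sum with $\bar y_i$ in place of $y_i$ therefore has mean $0$ and variance at most $Cn$. The $e_i(y_0)$ are nonincreasing, with total at most $C(1+\ln^+|y_0|)$. Those with $m<i\le m+n$ account for at most the fraction $n/(m+n)$ of this total, which proves (i).

(ii) If $P\{\rho_0=0\}>0$, then $P\{y_n=\bar y_n\}\to1$, and the claim follows from stationarity. Otherwise, since $y_n-\bar y_n\to0$ in probability, it suffices that $P\{\bar y_0=0\}=0$, a fact which goes back to \citet{grin}. To see it, condition on the $\rho_i$. The terms of \eqref{ybar} are then independent nonzero multiples of the $\epsilon_{-j,2}$. Applying (F1) to the first $m$ terms, with $h$ small enough, bounds every atom of $\bar y_0$ by $Cm^{-1/2}$. Now let $m\to\infty$.
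\end{proof}

The remaining two lemmas do not involve the model. We extend any sequence $U_0,\dots,U_N$ to $[0,N]$ by
\[
U(x)=U_{k(x)},\qquad k(x)=\min\bigl(N,\lfloor(N+1)x/N\rfloor\bigr).
\]
The function $k$ is nondecreasing, and $\lfloor x\rfloor\le k(x)\le\lceil x\rceil$. For a random function $f=f_N$ on $[0,N]$ with $f(0)=0$, put
\[
\|f\|_n=\sup_{0\le x\le n}\bigl(|f(x)|+|f(N)-f(N-x)|\bigr).
\]
We say that $f$ \emph{has order} $\alpha>0$ if $E\|f\|_n\le Cn^\alpha$ for all integers $1\le n\le N$. In that case, summing over $n=\min(2^j,N)$ shows that, for every $\alpha'>\alpha$,
\begin{equation}\label{order}
|f(x)|+|f(N)-f(N-x)|=O_P(x^{\alpha'}),\qquad\text{uniformly in }1\le x\le N.
\end{equation}

A \emph{clock} is a nonrandom nondecreasing function $u=u_N$ on $[0,N]$, with $u(0)=0$ and with a Lipschitz constant $K$ not depending on $N$. Fix $0<\delta\le1/2$. A random sequence $0=U_0\le\dots\le U_N$ \emph{follows} $u$ if $f=U-u$ satisfies
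\begin{equation}\label{follow}
E|f(n)|+E|f(N)-f(N-n)|\le Cn^{1-\delta},\qquad n=1,\dots,N.
\end{equation}

\begin{lemma}\label{lem-max}
If $U$ follows the clock $u$, then $U-u$ has order $1-\delta/2$.
\end{lemma}

\begin{proof}
Choose $O(n^{\delta/2})$ integers in $[0,n]$, including $0$ and $n$, with gaps $O(n^{1-\delta/2})$. As $U$ is monotone and $u$ is Lipschitz, $\sup_{x\le n}|f(x)|$ exceeds the maximum of $|f|$ over these points by at most $Cn^{1-\delta/2}$. Bound that maximum by the sum, whose mean is $O(n^{\delta/2}n^{1-\delta})$. The same argument applies to $f-f(N)$ on $[N-n,N]$.
\end{proof}

\begin{lemma}\label{lem-couple}
Let $\{\cF_x\}$ be the augmented filtration of a Wiener process. Let $S_k=\xi_1+\dots+\xi_k$, $0\le k\le N$, be an $\{\cF_k\}$-martingale with $E\xi_k^4\le C$. Suppose that $V_k=\sum_{i\le k}E(\xi_i^2\mid\cF_{i-1})$ follows a clock $u$. Then, on an enlarged space, there is a continuous centred Gaussian process $G=G_N$ with independent increments and $EG^2(x)=u(x)$, such that $S-G$ has order $1/2-\delta/8$.
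\end{lemma}

\begin{proof}
The martingale $X(x)=E(S_N\mid\cF_x)$ is continuous, and $X(k)=S_k$. Put $T_k=\langle X\rangle_k$. Then $T_k-V_k$ is a martingale. Its differences have bounded variances, because $E(T_k-T_{k-1})^2\le CE\xi_k^4$ by the Burkholder--Davis--Gundy and Doob inequalities. Hence $T$ also follows $u$, and $T-u$ has order $1-\delta/2$ by Lemma \ref{lem-max}.

Let $0=k_0<k_1<\dots<k_d=N$ consist of $0$, $N$, and the points $2^i$ and $N-2^i$ with $1\le2^i\le N/2$. The martingales $\int\mathbf 1_{(k_{j-1},k_j]}\,dX$, $1\le j\le d$, are orthogonal. By (F2) there are independent Wiener processes $W^{(j)}$ such that
\[
S(x)-S(k_{j-1})=W^{(j)}\bigl(T(x)-T(k_{j-1})\bigr),\qquad k_{j-1}\le x\le k_j.
\]
Define $G$ by replacing the random clock with the nonrandom one: $G(0)=0$ and
\[
G(x)-G(k_{j-1})=W^{(j)}\bigl(u(x)-u(k_{j-1})\bigr),\qquad k_{j-1}\le x\le k_j.
\]
Since the $W^{(j)}$ are independent, $G$ has the required law.

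Let $D_j$ be the oscillation of $S-G$ on the $j$th block. This block lies within distance $n_j=\min(k_j,N-k_{j-1})$ of one end of $[0,N]$. So the two arguments of $W^{(j)}$ above differ by at most $n_jL_j$, where
\[
L_j=2\|T-u\|_{n_j}/n_j,\qquad EL_j\le Cn_j^{-\delta/2},
\]
and the second argument lies in $[0,Kn_j]$. The variable
\[
H=\sup_{0\le z\le K,\ z'\ge0,\ z'\ne z}\frac{|W(z')-W(z)|}{|z'-z|^{1/4}+|z'-z|^{3/4}}
\]
is a.s.\ finite, because $W$ is locally H\"older of order $1/4$ and $W(z')=o(z'^{3/4})$ at infinity. It therefore has all moments. By Brownian scaling, $D_j\le2n_j^{1/2}H_j(L_j^{1/4}+L_j^{3/4})$, with $H_j$ distributed as $H$. H\"older's inequality gives
\[
ED_j\le Cn_j^{1/2}\bigl((EL_j)^{1/4}+(EL_j)^{3/4}\bigr)\le Cn_j^{1/2-\delta/8}.
\]

Every block meeting $[0,n)$ or $(N-n,N]$ has $n_j\le4n$, so $\|S-G\|_n\le2\sum_{j:\,n_j\le4n}D_j$. Apart from the central block, the $n_j$ are powers of $2$, each occurring at most twice. Summing the geometric series gives $E\|S-G\|_n\le Cn^{1/2-\delta/8}$.
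\end{proof}

\section{Proofs}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
The limits do not involve $y_0$, so by conditioning we may take $y_0$ constant. Every law on $\mathbb R^2$ is a Borel image of the standard normal law. We may thus also assume that $(\epsilon_{i,1},\epsilon_{i,2})$ is a function of the increment over $[i-1,i]$ of one Wiener process, whose augmented filtration is $\{\cF_x\}$.

\smallskip
\textit{Step 1: the weighted approximation.} Put
\[
\xi_i=\frac{y_{i-1}^2\epsilon_{i,1}+y_{i-1}\epsilon_{i,2}}{1+y_{i-1}^2},\qquad
S_k=\sum_{i=2}^k\xi_i,\qquad A_k=\sum_{i=2}^kg_1(y_{i-1}),\qquad V_k=\sum_{i=2}^kg_2(y_{i-1}).
\]
Whenever the denominators are positive,
\[
\hb_{k,1}-\beta_0=\frac{S_k}{A_k},\qquad \hb_{k,2}-\beta_0=\frac{S_N-S_k}{A_N-A_k}.
\]
The $\xi_i$ are martingale differences with $|\xi_i|\le|\epsilon_{i,1}|+|\epsilon_{i,2}|$ and $E(\xi_i^2\mid\cF_{i-1})=g_2(y_{i-1})$. By Lemma \ref{lem-lln}(i), $A$ and $V$ follow the clocks $u_A(x)=a_0x$ and $u_V(x)=v_0x$, with $\delta=1/8$. Let $G$ be given by Lemma \ref{lem-couple}; it has order $1/2$ by Doob's inequality. Put $\zeta=\delta/10$. Lemmas \ref{lem-max} and \ref{lem-couple} and \eqref{order} give, uniformly in $1\le x\le N$,
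\begin{equation}\label{three}
S(x)-G(x)=O_P(x^{1/2-\zeta}),\quad A(x)-u_A(x)=O_P(x^{1-2\zeta}),\quad G(x)=O_P(x^{1/2+\zeta}).
\end{equation}
The same bounds hold for the increments over $[N-x,N]$.

From now on,
\[
\frac2{N+1}\le t\le1-\frac1N,\qquad k=\lfloor(N+1)t\rfloor,\qquad s=\min(t,1-t),
\]
and all estimates are uniform in $t$. Note that $Ns\ge1$, and that $k$ takes exactly the values $2,\dots,N-1$. Let $x=Nt$, so that $k=k(x)$. If $x_0$ is large, then by \eqref{three}, with probability close to one, $A(x)\ge u_A(x)/2$ for all $x\ge x_0$. On that event and range,
\[
\hb_{k,1}-\beta_0-\frac{G(x)}{u_A(x)}=\frac{S(x)-G(x)}{A(x)}+\frac{G(x)(u_A(x)-A(x))}{u_A(x)A(x)}=O_P(x^{-1/2-\zeta}).
\]
For $x<x_0$ the left side is $O_P(1)$, since only finitely many of the $\hb_{k,1}$ are involved. The same argument applies at the right end, provided that $\hb_{N-j,2}=O_P(1)$ for fixed $j$. This holds by Lemma \ref{lem-lln}(ii): the estimator is either $0$, or a weighted average of the variables $\beta_0+\epsilon_{i,1}+\epsilon_{i,2}/y_{i-1}$ with $N-j<i\le N$ and $y_{i-1}\ne0$. Hence
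\begin{equation}\label{diff}
\hb_{k,1}-\hb_{k,2}=\frac{G(x)}{u_A(x)}-\frac{G(N)-G(x)}{u_A(N)-u_A(x)}+O_P\bigl((Ns)^{-1/2-\zeta}\bigr).
\end{equation}
Write $G(Nt)=(Nv_0)^{1/2}W(t)$ and $B(t)=W(t)-tW(1)$. These are a Wiener process and a Brownian bridge; we suppress their dependence on $N$. Then \eqref{diff} gives
\begin{equation}\label{bridge}
N^{1/2}t(1-t)(\hb_{k,1}-\hb_{k,2})=\eta B(t)+O_P\bigl(s^{1/2}(Ns)^{-\zeta}\bigr).
\end{equation}

\smallskip
\textit{Step 2: part (i).} By (F4), $s^{1/2}/w(t)$ is bounded and tends to $0$ with $s$. The factor $(Ns)^{-\zeta}$ is at most $1$, and tends to $0$ uniformly on compact subsets of $(0,1)$. So the error in \eqref{bridge}, divided by $w(t)$, is $o_P(1)$ uniformly. For a fixed bridge, the supremum of $|B|/w$ over $[2/(N+1),1-2/(N+1))$ increases to the supremum over $(0,1)$, which is finite by (F4). This proves (i).

\smallskip
\textit{Step 3: parts (ii) and (iii).} The processes $W_1(s)=W(s)$ and $W_2(s)=W(1)-W(1-s)$, $0\le s\le1/2$, are independent Wiener processes. Let $j=1$ if $t\le1/2$ and $j=2$ otherwise, so that $|B(t)|=|W_j(s)-sW(1)|$. By \eqref{bridge}, the process $Z_N(t)=\eta^{-1}(Nt(1-t))^{1/2}(\hb_{k,1}-\hb_{k,2})$ satisfies
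\begin{equation}\label{Z}
|Z_N(t)|=s^{-1/2}|W_j(s)|+O_P\bigl((Ns)^{-\zeta}+s^{1/2}\bigr).
\end{equation}
The main term is both $O_P(s^{-1/2})$ and $O_P((Ns)^\zeta)$. Hence \eqref{Z} remains true if $Z_N$ is multiplied by a nonrandom factor $1+O(s+(Ns)^{-1})$.

For (ii), absorb into $Z_N$ the factor $\{k(N-k)/(N^2t(1-t))\}^{1/2}=1+O((Ns)^{-1})$. The statistic is then $a(\ln N)\sup_t|Z_N(t)|$. By scaling, the law of $\sup_{s_1\le s\le s_2}s^{-1/2}|W_j(s)|$ depends only on $s_2/s_1$. On the ranges $1/N\le s\le(\ln N)/N$ and $1/\ln N\le s\le1/2$, this ratio is at most $\ln N$. There, by (F3) and \eqref{Z},
\[
\sup|Z_N|=O_P\bigl((\ln\ln\ln N)^{1/2}\bigr).
\]
This is negligible against the threshold $(x+b(\ln N))/a(\ln N)\sim(2\ln\ln N)^{1/2}$, where $x$ is now the fixed number in (ii). On the remaining range, $(\ln N)/N\le s\le1/\ln N$, the error in \eqref{Z} is $O_P((\ln N)^{-\zeta})=o_P(1/a(\ln N))$, and the ratio is $L=N/(\ln N)^2$. As $\ln\ln L-\ln\ln N\to0$, we may replace $a(\ln L)$ and $b(\ln L)$ in (F3) by $a(\ln N)$ and $b(\ln N)$. Each of the two independent suprema contributes $\exp(-e^{-x})$, and (ii) follows.

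For (iii), let $h=r_N/N$, and absorb into the original $Z_N$ the factor $(1-s)^{1/2-\kappa}=1+O(s)$. For large $N$, the statistic is the supremum of $h^{\kappa-1/2}s^{1/2-\kappa}|Z_N(t)|$ over the trimmed interval. The error in \eqref{Z} contributes $O_P(1)$ times
\[
h^{\kappa-1/2}\sup_{h\le s\le1/2}s^{1/2-\kappa}\bigl((Ns)^{-\zeta}+s^{1/2}\bigr)\le r_N^{-\zeta}+\max(h^{1/2},h^{\kappa-1/2})\to0.
\]
By scaling, the two independent main terms satisfy
\[
h^{\kappa-1/2}\sup_{r_j(N)/N\le s\le1/2}\frac{|W_j(s)|}{s^\kappa}\overset{\mathcal D}{=}\left(\frac{r_N}{r_j(N)}\right)^{\kappa-1/2}\sup_{1\le z\le N/(2r_j(N))}\frac{|W(z)|}{z^\kappa}\ \toD\ \gamma_j^{\kappa-1/2}\mathfrak a_j(\kappa).
\]
Their maximum converges in distribution to $\mathfrak A(\kappa)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Again take $y_0$ constant. We have $\hb_{N,1}-\beta_0=O_P(N^{-1/2})$, and the martingale $\sum_{i=2}^N\xi_i^2-V_N$ has variance $O(N)$. Hence
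\[
(N-1)\widehat a_{N,1}=\sum_{i=2}^N\bigl(\xi_i-(\hb_{N,1}-\beta_0)g_1(y_{i-1})\bigr)^2=V_N+O_P(N^{1/2}).
\]
Also $(N-1)\widehat a_{N,2}=A_N$. Lemma \ref{lem-lln}(i) gives $\widehat\eta_N/\eta=1+O_P(N^{-1/8})=1+o_P(1/\ln\ln N)$, which is enough for all three parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{het}]
We keep the notation of the proof of Theorem \ref{main}, with the $i$th term of $V$ computed from the variances at time $i$. We first check that $A$ and $V$ follow the clocks
\[
u_A(x)=N\fc_1(x/N),\qquad u_V(x)=NE\Delta^2(x/N),
\]
with $\delta=\min(1/8,\varepsilon)$. Split the sums in \eqref{follow} at the $m_\ell$, discarding a bounded number of bounded terms. Apply Lemma \ref{lem-lln}(i) to each piece, conditionally on the value at the start of its segment. Only the logarithmic term needs attention. A window $[1,n]$ reaches a segment $\ell\ge2$ only if $n$ is of order $N$, so by Assumption \ref{as-g} this term is $O(n^{1-\delta})$. Each piece of a window $(N-n,N]$ ends where its segment ends, so there the term is $O((n/N)N^{1-\delta})=O(n^{1-\delta})$.

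Lemma \ref{lem-lln}(ii) also holds for $y_{N-j}$ with $j$ fixed. Indeed, the starting point enters its proof only through \eqref{contract}, when $\mu_{M+1}<0$, and then $\ln^+|y_{m_M}|=o_P(N)$.

Step 1 therefore gives \eqref{three} and \eqref{diff}, with $G(Nt)=N^{1/2}\Delta(t)$. By \eqref{three} we have $\widehat\fc_{N,1}\widehat\fc_{N,2}/(\fc_1\fc_2)=1+O_P((Ns)^{-2\zeta})$ and $\Theta(t)=O_P(s^{1/2}(Ns)^\zeta)$. Hence, on $2/(N+1)\le t<1-2/(N+1)$,
\[
Q_N(t)=\Theta^*(t)+O_P\bigl(s^{1/2}(Ns)^{-\zeta}\bigr),\qquad \overline Q_N(t)=\Theta(t)+O_P\bigl(s^{1/2}(Ns)^{-\zeta}\bigr).
\]
Near $t=0$, the definitions give
\begin{align*}
\Theta(t)&=\fc_1(1)v_1^{1/2}W_1(t)+O_P(t),&\fg(t)&=\fc_1^2(1)v_1t(1+O(t)),\\
\Theta^*(t)&=a_1^{-1}v_1^{1/2}W_1(t)+O_P(t),&\eta_0(t)&=a_1^{-2}v_1t(1+O(t)).
\end{align*}
The same holds near $t=1$, with $-W_2(1-t)$ and the constants of the last segment. These expansions and (F4) show that the limits in (i) are finite, and Step 2 proves (i). Away from the endpoints, $\fg$ and $\eta_0$ are bounded away from $0$. Thus $Y_N$ satisfies \eqref{Z}, which is all that Step 3 uses.
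\end{proof}

\begin{example}\label{ex}
Let $\beta_0=0$, $y_0=1$, $M=1$ and $\tau_1=1/2$. Let the $\epsilon_{i,2}$ be standard normal, and let the $\epsilon_{i,1}$ be symmetric, with values $\pm4$ on the first segment and $\pm1/2$ on the second. The assumptions of Theorem 4.2 of HT hold, with $a_1=1$ and $a_2<1$.

For $m_1<i\le N$, given the coefficients, $y_i$ is normal with standard deviation at least $|\rho_2\cdots\rho_i|\ge2^{N/2-4}$. So $E(1+y_i^2)^{-1}=O(2^{-N/2})$ throughout the second segment, and the preceding proof applies with $(a_2,v_2)$ replaced by $(1,1/4)$. The correct normalisation near $t=0$ is therefore $(v_1t)^{1/2}$, whereas $\fg^{1/2}(t)\sim(v_1t)^{1/2}(1+a_2)/2$. By \eqref{Z} and (F3),
\[
\sup_{0<t<1}\frac{|\overline Q_N(t)|}{\fg^{1/2}(t)}\ge\left(\frac{2}{1+a_2}+o_P(1)\right)(2\ln\ln N)^{1/2}.
\]
Hence, for $Y_N=\overline Q_N/\fg^{1/2}$, the probability in Theorem \ref{het}(ii) tends to $0$ for every $x$.
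\end{example}

\end{document}
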